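\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Setting}[equation]{Setting}
\newtheorem{Notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dsph}{\mathcal D_{\mathrm{sph}}}
\newcommand{\Ftwo}{F_{\mathrm{iso},2}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Semi-free Hamiltonian $S^1$-manifolds: a short proof]{A short proof of the Kessler--Wardenski theorem on semi-free Hamiltonian $S^1$-manifolds}
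\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessler and Wardenski, correcting a statement of Gonz\'alez, proved that certain data on the critical levels determine a compact semi-free Hamiltonian $S^1$-manifold of dimension six, provided that its reduced spaces are rigid rational surfaces and its interior fixed surfaces lie on a single level. We give a short proof. Near every level, regular or critical, we construct an isomorphism with a prescribed action on cohomology, and we piece together finitely many of these. The spheres that collapse at a critical level are recognized from the signature of the intersection form. The proof uses only part of the rigidity assumption, and it does not need the distinguished level to be simple.
\end{abstract}

\maketitle

\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

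Let the circle $S^1=\R/\Z$ act effectively on a symplectic manifold $(M,\omega)$, with generating vector field $\xi$. A \textbf{momentum map} is a function $\mu$ such that
\[
d\mu=-\omega(\xi,\cdot),
\]
and $(M,\omega,\mu)$ is then a \textbf{Hamiltonian $S^1$-manifold}. It is \textbf{semi-free} if every point is either fixed or has trivial stabilizer. Throughout, $(M,\omega,\mu)$ and $(M^i,\omega^i,\mu_i)$, $i=1,2$, are connected semi-free Hamiltonian $S^1$-manifolds of dimension six with proper momentum maps. An \textbf{isomorphism over} an interval $I$ is an equivariant symplectomorphism $f\colon\mu_1^{-1}(I)\to\mu_2^{-1}(I)$ with $\mu_2\circ f=\mu_1$. If there is one over $\R$, the manifolds are \textbf{isomorphic}.

Gonz\'alez \cite{Go11} proposed to recover $M$ from data on its critical levels, under a rigidity assumption on the reduced spaces. Kessler and Wardenski \cite{KW25a} found counterexamples to his statement and proved a corrected one, which suffices for Cho's classification of the monotone case \cite{Ch20}. The purpose of this paper is to simplify their proof. We begin with the notions that enter the statement.

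\begin{Notation}\label{not:reduced}
Write $P_t=\mu^{-1}(t)$ and $M_t=P_t/S^1$, and let $\omega_t$ be the reduced form. An isomorphism $f$ induces maps $f_t\colon M^1_t\to M^2_t$. For regular $t$, let $e\in H^2(M_t;\Z)$ be the Euler class of $P_t\to M_t$, with the sign for which it is represented by the differential of a connection form. The \textbf{index} of a fixed point is the number of its negative weights. We say that $t$ is \textbf{right below} $\lambda$ if $t<\lambda$ and $[t,\lambda)$ consists of regular values in the image of $\mu$.

At an extremal value $\lambda$, the space $M_\lambda$ is a component of the fixed point set. At a non-extremal critical value it is still a symplectic four-manifold, containing the fixed points of that level as a symplectic submanifold. For $t$ right below $\lambda$ there is a collapsing map $c\colon M_t\to M_\lambda$. In the non-extremal case, $e$ pushes forward to a class $e^-\in H^2(M_\lambda;\Z)$, and $\Dsph\subset H_2(M_t;\Z)$ denotes the set of classes of the preimages of the fixed spheres. These objects are constructed in Section~\ref{sec:pre}.
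\end{Notation}

\begin{definition}[{\cite{Go11,KW25a}}]\label{def:data}
Let $\lambda$ be a critical value of $\mu_1$ and $\mu_2$, of the same kind (minimal, maximal or non-extremal) for both. Let $F^i$ be the fixed point set of $M^i$ at level $\lambda$.
\begin{itemize}
\item The manifolds have the \textbf{same $*$-small fixed point data at $\lambda$} if $\lambda$ is extremal and $\dim F^1=\dim F^2$, or $\lambda$ is non-extremal and some diffeomorphism $F^1\to F^2$ preserves the index. We omit ``at $\lambda$'' if they have the same critical values and this holds at all of them.
\item For non-extremal $\lambda$, they have the \textbf{same fixed point data at $\lambda$} if some symplectomorphism $M^1_\lambda\to M^2_\lambda$ maps $F^1$ onto $F^2$, preserves the index, and intertwines the classes $e^-$.
\end{itemize}
\end{definition}

A \textbf{symplectic rational surface} is a symplectic $S^2\times S^2$ or a symplectic blowup of $\C\PP^2$ at $k\geq0$ points. It is simply connected and has $b^+=1$. An \textbf{exceptional sphere} is an embedded symplectic sphere of self-intersection $-1$.

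\begin{Setting}\label{set:intro}
We say that $M$ is in this setting over an interval $I$ if
\begin{itemize}
\item every four-dimensional reduced space $M_t$, $t\in I$, is a symplectic rational surface;
\item $\Symp(M_t,\omega_t)\cap\Diff_0(M_t)$ is path-connected for a dense set of regular values $t\in I$.
\end{itemize}
\end{Setting}

Here $\Diff_0$ is the identity component of the diffeomorphism group. The rigidity assumption of \cite{Go11,KW25a} requires the second condition at every regular value, and also that deformations between cohomologous forms be homotopic to isotopies. So \cite[Setting 1.8]{KW25a} implies Setting~\ref{set:intro}, and the next two theorems contain \cite[Theorems 1.9 and 1.10]{KW25a}.

\begin{theorem}\label{thm:extend}
Suppose that $M^1$ and $M^2$ have the same $*$-small fixed point data at a critical value $\lambda$ that is non-extremal or maximal. Let $t_0$ be right below $\lambda$ for both, and let both be in Setting~\ref{set:intro} over $[t_0,\lambda]$. Let $f$ be an isomorphism over $(a,b)$, where $-\infty\leq a<t_0<b$. If $\lambda$ is non-extremal, assume that all fixed surfaces in $M^1_\lambda$ and $M^2_\lambda$ are exceptional spheres, and that $f_{t_0}$ maps $\Dsph^1$ onto $\Dsph^2$.

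Then, for some $\delta>0$, there is an isomorphism over $(a,\lambda+\delta)$ that equals $f$ over $(a,t_0]$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $M^1$ and $M^2$ be compact and in Setting~\ref{set:intro} over $\R$, with the same $*$-small fixed point data. They are isomorphic in each of the following cases.
\begin{enumerate}[(i)]
\item There are non-extremal fixed surfaces, all at one level $\lambda_S$, and the manifolds have the same fixed point data at $\lambda_S$.
\item There are no non-extremal fixed surfaces, and the manifolds have the same fixed point data at a non-extremal critical value $\lambda_S$.
\item There are no non-extremal fixed surfaces, and the two minima, at level $\lambda_S$, have equivariantly symplectomorphic neighborhoods.
\end{enumerate}
\end{theorem}

In case (i), \cite{KW25a} also assumes that $\lambda_S$ is simple, meaning that its fixed points all have the same index. We will not need this.

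\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:extend} and Proposition~\ref{prop:germ}]
There is an isomorphism over a neighborhood of $\lambda_S$. In cases (i) and (ii) this is Proposition~\ref{prop:germ}. In case (iii), the given map preserves the momentum maps near the minima up to a constant, which is zero because the minimal values agree.

No other level contains a non-extremal fixed surface. Hence Theorem~\ref{thm:extend} applies to each critical value above $\lambda_S$ in turn, and gives an isomorphism over $(\lambda_S-\varepsilon,\infty)$ for some $\varepsilon>0$. Now invert both actions and replace $\mu_i$ by $-\mu_i$. This changes neither the isomorphisms, nor the reduced spaces, nor the equality of the $*$-small fixed point data. So Theorem~\ref{thm:extend} also carries us over the remaining critical values.
\end{proof}

\subsection*{Relation to earlier work}
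To cross a critical level, Kessler and Wardenski build a second isomorphism near it, with the right action on homology, and piece it together with the first. We take this idea from \cite{KW25a}, together with the two published results on rational surfaces that make it work (Theorem~\ref{thm:rational}). We use no statement proved in \cite{KW25a}, or in its sequel \cite{KW25b}, which builds on it to treat a variant involving equivariant cohomology. Four changes shorten the argument.
\begin{itemize}
\item We treat regular levels in the same way as critical ones. Compactness of an interval then replaces the theory of equivalent paths of symplectic forms in \cite[Lemma 3.4]{Go11} and \cite[Section 4 and Appendix B]{KW25a}.
\item We recognize the collapsing spheres by the Cauchy--Schwarz inequality, as in the usual applications of the Hodge index theorem. This replaces the classification of exceptional classes of minimal area from \cite{KK17}.
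\item We use a smooth collapsing map in place of the merely continuous Morse flow. The Duistermaat--Heckman formula then holds up to the critical level, with no limiting argument.
\item Below a maximum of dimension less than four, $[\omega_t]$ and $e$ span $H^2$. So there is nothing to match, and homeomorphism groups play no role.
\end{itemize}
The description of a critical level by blowing down is due to Guillemin and Sternberg \cite{GS89}. Proposition~\ref{prop:germ} is a version of \cite[Theorem 13.1]{GS89} and \cite[Lemma 3.4]{Mc09}. We prove it in the form we need.

\medskip
\noindent{\bf The structure of the paper.}
Section~\ref{sec:pre} collects facts on rational surfaces and constructs the collapsing map. In Section~\ref{sec:piece} we piece together two isomorphisms that agree on cohomology at a regular level. In Section~\ref{sec:germ} we pass from a symplectomorphism of reduced spaces to an isomorphism near that level. Section~\ref{sec:extend} contains the proof of Theorem~\ref{thm:extend}.

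\section{Preliminaries: rational surfaces and the collapsing map}\label{sec:pre}

\subsection*{Rational surfaces}
Call two diffeomorphisms between rational surfaces \textbf{homologous} if they induce the same map on cohomology.

\begin{theorem}\label{thm:rational}
Let $(X,\omega)$ and $(X',\omega')$ be symplectic rational surfaces.
\begin{enumerate}[(a)]
\item A diffeomorphism $\varphi\colon X\to X'$ with $\varphi^*[\omega']=[\omega]$ is homologous to a symplectomorphism.
\item A symplectomorphism of $X$ that is homologous to the identity lies in $\Diff_0(X)$.
\end{enumerate}
\end{theorem}

For (a), see \cite{Mc98,LL01} and the survey \cite{Sa13}. Part (b) is \cite[Theorem A.1]{LLW22} for blowups of $\C\PP^2$, where it is also credited to earlier work of Shevchishin, and is in \cite{Gr85,AM00} for $S^2\times S^2$.

The next lemma is standard, cf.\ \cite[Section 3]{Mc90}. The facts on holomorphic spheres in its proof can be found in \cite{MS12}.

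\begin{lemma}\label{lem:spheres}
Let $\{S_i\}$ and $\{S'_j\}$ be two finite families, each consisting of pairwise disjoint exceptional spheres in a symplectic rational surface. Suppose that for all $i,j$, either $[S_i]=[S'_j]$ or $[S_i]\cdot[S'_j]=0$. Then there is a Hamiltonian diffeomorphism that moves $S_i$ onto $S'_j$ for each pair of the first kind, and off $S'_j$ for each pair of the second kind.
\end{lemma}

\begin{proof}
Choose tame almost complex structures $J_0$ and $J_1$ that make the first and the second family, respectively, holomorphic, and are generic away from that family. Join them by a generic path $J_s$. Simple spheres in a class $A$ have expected dimension $2c_1(A)-2$, so every non-constant $J_s$-holomorphic sphere has $c_1>0$. Since $c_1(S_i)=1$, spheres in the class $[S_i]$ cannot bubble. They are embedded by adjunction, unique by positivity of intersections, and automatically regular. Thus they form an isotopy of symplectic spheres starting at $S_i$. By positivity of intersections, they stay disjoint for different $i$, and at $s=1$ they have the required position relative to the $S'_j$. An isotopy of disjoint symplectic spheres extends to a Hamiltonian isotopy.
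\end{proof}

The following is a special case of \cite[Theorem 4]{LL01}, but it also follows quickly from Theorem~\ref{thm:rational}.

\begin{lemma}\label{lem:area}
In a symplectic rational surface, a smoothly embedded sphere $S$ of self-intersection $-1$ has non-zero symplectic area.
\end{lemma}

\begin{proof}
A neighborhood of $S$ is a connected summand $\overline{\C\PP^2}$. Complex conjugation on this summand gives a diffeomorphism that acts on $H_2$ by $A\mapsto A+2(A\cdot[S])[S]$. If $S$ has area zero, it preserves $[\omega]$. By Theorem~\ref{thm:rational}(a), some symplectomorphism then sends $[S]$ to $-[S]$, so $c_1(S)=0$. But $c_1(S)\equiv[S]\cdot[S]\equiv1 \pmod 2$.
\end{proof}

\subsection*{The local model}
Let $C$ be a component of the fixed point set $F$ at level $\lambda$. Its normal bundle is $N=N^-\oplus N^+$, where the circle acts on $N^\pm$ with weight $\pm1$. Choose Hermitian metrics and unitary connections on $N^\pm$. Let $\vartheta_\pm$ be the one-form on the unit sphere bundle $S(N^\pm)$ that vanishes on horizontal vectors and is the connection form of the Hopf fibration on each fiber. Pull it back radially; then $|z_\pm|^2\vartheta_\pm$ is smooth on $N^\pm$. The equivariant symplectic neighborhood theorem identifies a neighborhood of $C$ with a neighborhood of the zero section of $N$, so that
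\begin{equation}\label{eq:model}
\omega=\omega_C+d(|z_-|^2\vartheta_-)+d(|z_+|^2\vartheta_+),\qquad \mu=\lambda-|z_-|^2+|z_+|^2.
\end{equation}
We fix such a model at every component.

If $\lambda$ is non-extremal, the ranks of $(N^-,N^+)$ are $(1,2)$ or $(2,1)$ at an isolated fixed point, and $(1,1)$ at a fixed surface. As one of them is $1$, the formula
\begin{equation}\label{eq:chart}
[z_-,z_+]\longmapsto y=\frac{z_-}{|z_-|}\otimes z_+\qquad(y=0\text{ on }C)
\end{equation}
is a homeomorphism from a neighborhood of $C$ in $M_\lambda$ to a neighborhood of the zero section of $N^-\otimes N^+$. It turns the reduced form into $\omega_C+d(|y|^2\vartheta)$, where $\vartheta$ comes from the tensor product connection. These charts make $M_\lambda$ a smooth symplectic manifold; this is the structure of \cite{GS89,Mc09,Go11}. Hypotheses on $M_\lambda$ are only required to hold for one choice of the models.

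\subsection*{The collapsing map}
Let $\Ftwo\subset F$ be the set of isolated fixed points of index $2$. In the next lemma $\lambda$ may be regular, in which case $F$ is empty.

\begin{lemma}\label{lem:collapse}
Let $t$ be right below $\lambda\in\mu(M)$. There is a smooth map $c\colon M_t\to M_\lambda$ with the following properties.
\begin{enumerate}[(a)]
\item If $\lambda$ is maximal, $c$ identifies $M_t$ with the bundle $\PP(N)\to F$. Otherwise $c$ is the complex blowdown at the points of $\Ftwo$, in the charts \eqref{eq:chart}, and is an orientation-preserving diffeomorphism elsewhere. For $t$ close to $\lambda$ and $p\in\Ftwo$, the fiber $E_p=c^{-1}(p)$ is the exceptional sphere $\{z_+=0\}$.
\item $c^*[\omega_\lambda]=[\omega_t]+(\lambda-t)e$.
\item If $g$ is an isomorphism over $[t,\lambda]$, then $c\circ g_t$ is homotopic to $g_\lambda\circ c$.
\end{enumerate}
\end{lemma}

\begin{proof}
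Let $W=\mu^{-1}([t,\lambda])$. On $W\smallsetminus F$, near $F$, we have $|z_-|^2=|z_+|^2+\lambda-\mu>0$. So we may use $u=z_-/|z_-|\in S(N^-)$, $z_+$ and $\tau=\mu$ as coordinates there. Adding the points with $z_+=0$ and $\tau=\lambda$ replaces $F$ by $S(N^-)$, and turns $W$ into a compact manifold with boundary $\widehat W$. On $\widehat W$ the action is free, $\mu$ is a submersion, and $\omega$ extends smoothly, because
\begin{equation}\label{eq:hat}
\omega=\omega_C+d\big((|z_+|^2+\lambda-\tau)\vartheta_-\big)+d(|z_+|^2\vartheta_+).
\end{equation}
Choose an invariant vector field on $\widehat W$ that lifts $\partial_\tau$ and is the coordinate field $\partial_\tau$ near $S(N^-)$. Its flow identifies $\widehat W$ with $P_t\times[t,\lambda]$, and $P_t$ with the top level $\widehat P_\lambda$. Define $c$ as the composition $M_t\cong\widehat P_\lambda/S^1\to M_\lambda$.

If $\lambda$ is maximal, then $N^+=0$ and $\widehat P_\lambda=S(N)$. Otherwise $c$ is given near $C$ by $[u,z_+]\mapsto u\otimes z_+$. This is a diffeomorphism if $N^-$ has rank $1$, and is the blowdown $S^3\times_{S^1}\C\to\C^2$ if it has rank $2$. The reduced forms on $\widehat W$ depend smoothly on $\tau$, and the top one is $c^*\omega_\lambda$. So $c$ preserves orientations. By \eqref{eq:hat}, the sphere $\{z_+=0\}$ at level $t$ carries the symplectic form $(\lambda-t)d\vartheta_-$. This proves (a).

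For a connection form $\vartheta$ on $P_t$, the closed form $\omega-d(\tau\vartheta)$ on $P_t\times[t,\lambda]$ is basic. Its restrictions to the two ends are therefore cohomologous on $M_t$, which is (b).

Finally, $W/S^1$ is the mapping cylinder of $c$. So the inclusion of $M_\lambda$ in $W/S^1$ is a homotopy equivalence, under which $c$ corresponds to the inclusion of $M_t$. An isomorphism commutes with both inclusions, which gives (c).
\end{proof}

The mapping cylinder also shows that $c$ is homotopic to the Morse flow used in \cite{KW25a}. For non-extremal $\lambda$, the space $\widehat P_\lambda$ restricts to a circle bundle over $M_\lambda\smallsetminus\Ftwo$. Its Euler class extends uniquely over these finitely many points, and the extension is the class $e^-$ of Notation~\ref{not:reduced}. At a regular value, $e^-=e$. We use $c$ to identify the reduced spaces within an interval of regular values.

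\section{Piecing together isomorphisms at a regular level}\label{sec:piece}

We will use Moser's method in the following form. A differential form is \textbf{basic} if it is invariant and its contraction with $\xi$ vanishes.

\begin{lemma}\label{lem:moser}
Let $J$ be an open interval. Let $\omega'$ be an invariant symplectic form on $\mu^{-1}(J)$ that also has momentum map $\mu$, and put $\omega(s)=(1-s)\omega+s\omega'$ for $s\in[0,1]$.
\begin{enumerate}[(a)]
\item At a non-fixed point, $\omega(s)$ is non-degenerate if and only if its reduced form is.
\item Suppose that all $\omega(s)$ are non-degenerate and that $\omega'-\omega=d\beta$ with $\beta$ basic. Then there is an equivariant diffeomorphism $\Psi$ of $\mu^{-1}(J)$ that preserves $\mu$, fixes the zeros of $\beta$, and satisfies $\Psi^*\omega'=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(s)(\xi,\cdot)=-d\mu$. At a non-fixed point, $\xi$ and any vector transverse to the level therefore span an $\omega(s)$-symplectic plane. Its orthogonal complement is isomorphic to $\ker d\mu/\R\xi$ with the reduced form. This proves (a).

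For (b), define invariant vector fields $X_s$ by $\omega(s)(X_s,\cdot)=-\beta$. Then $d\mu(X_s)=-\beta(\xi)=0$. As the levels are compact, the flow of $X_s$ exists up to time one, and we let $\Psi$ be the time-one map.
\end{proof}

\begin{proposition}\label{prop:piece}
Let $f$ and $g$ be isomorphisms over an open interval $J$ of regular values, and let $t\in J$. Suppose that $M^1_t$ is a symplectic rational surface, that $\Symp(M^1_t)\cap\Diff_0(M^1_t)$ is path-connected, and that $f_t$ and $g_t$ are homologous. Then, for all small $\delta>0$, there is an isomorphism over $J$ that equals $f$ below $t-2\delta$ and equals $g$ above $t+2\delta$.
\end{proposition}

\begin{proof}
Write $\mu_1^{-1}(J)=P\times J$ with $P=P^1_t$, and write $k=g^{-1}\circ f$ as $k(p,\tau)=(k^\tau(p),\tau)$. By Theorem~\ref{thm:rational}(b) and the hypothesis, there is a path $\bar a_s$ of symplectomorphisms of $M^1_t$ from the identity to $k_t^{-1}$, which we may take to be smooth. Lift it, using a connection, to a path $a_s$ of equivariant diffeomorphisms of $P$ with $a_0=\id$. Then $a_1\circ k^t$ is the gauge transformation given by a function $M^1_t\to S^1$. Since $M^1_t$ is simply connected, this function lifts to a real function $\gamma$. Composing $a_s$ with the gauge transformation given by $-s\gamma$, we arrange that $a_1=(k^t)^{-1}$.

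Let $\chi\colon J\to[0,1]$ be smooth, equal to $0$ below $t-\delta$ and to $1$ above $t+\delta$. Define an equivariant diffeomorphism of $P\times J$ by
\[
K(p,\tau)=\big(a_{\chi(\tau)}\circ k^{\,\tau+\chi(\tau)(t-\tau)}(p),\ \tau\big).
\]
It equals $k$ below $t-\delta$ and the identity above $t+\delta$. For $|\tau-t|\leq\delta$, the reduced form of $K^*\omega^1$ at level $\tau$ is $(\bar a_s\circ k_{\tau'})^*\omega^1_\tau$, for some $s\in[0,1]$ and some $\tau'$ with $|\tau'-t|\leq\delta$. As $\delta\to0$, these forms converge uniformly to $(\bar a_s\circ k_t)^*\omega^1_t=\omega^1_t$. So, for small $\delta$, the segment from $\omega^1$ to $K^*\omega^1$ is non-degenerate by Lemma~\ref{lem:moser}(a).

The closed basic form $K^*\omega^1-\omega^1$ descends to a form with compact support in $M^1_t\times(t-2\delta,t+2\delta)$. The second compactly supported cohomology of this product is $H^1(M^1_t;\R)=0$. Hence there is a basic primitive supported over $(t-2\delta,t+2\delta)$. With $\Psi$ from Lemma~\ref{lem:moser}(b), the map $g\circ K\circ\Psi$ is the required isomorphism.
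\end{proof}

\section{Isomorphisms near a non-extremal level}\label{sec:germ}

We first recall the uniqueness of symplectic tubular neighborhoods.

\begin{lemma}\label{lem:tubular}
Let $C$ be a compact symplectic submanifold of $(X,\omega)$. Let $\theta$ be a symplectomorphism between neighborhoods of $C$ that is the identity on $C$. Suppose that its derivative on the symplectic normal bundle is homotopic to the identity through symplectic bundle automorphisms. Then there is a Hamiltonian isotopy, fixing $C$ pointwise and supported in a given neighborhood of $C$, whose time-one map equals $\theta$ near $C$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $C$ with the symplectic normal bundle. Conjugating by fiberwise dilations joins $\theta$ to its normal derivative. Together with the given homotopy, this yields a smooth path of germs $\theta_s$ from the identity to $\theta$, which fix $C$ and are symplectic at the points of $C$. Moser's method, applied to the radial primitive of $\theta_s^*\omega-\omega$, corrects them to symplectic germs that fix $C$, and does not change $\theta_0$ or $\theta_1$. The generating vector fields vanish on $C$, so they are Hamiltonian near $C$. Cut off their Hamiltonians.
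\end{proof}

\begin{proposition}\label{prop:germ}
Let $\lambda$ be a non-extremal value of $\mu_1$ and $\mu_2$, regular or critical. Let $\psi\colon M^1_\lambda\to M^2_\lambda$ be a symplectomorphism that maps $F^1$ onto $F^2$, preserves the index, and intertwines the classes $e^-$. Then there is an isomorphism $g$ over a neighborhood of $\lambda$ such that $g_\lambda$ is isotopic to $\psi$. Near each isolated fixed point $p$, the map $g$ is the identity in the local models at $p$ and $\psi(p)$.
\end{proposition}

\begin{proof}
Since $\psi$ intertwines the classes $e^-$, it lifts to an isomorphism $\widehat\psi$ of the circle bundles $\widehat P^i_\lambda$ over the complements of the points of index $2$.

\smallskip
\emph{Step 1: an isomorphism $\Theta$ near $F^1$.}
Near an isolated fixed point, let $\Theta$ be the identity in the local models.

Over a fixed surface $C$, the bundle $\widehat P_\lambda$ is $S(N^-)$. So $\widehat\psi$ gives a unitary isomorphism $\ell_-$ between the bundles $N^-$ of $C$ and $\psi(C)$. The normal derivative of $\psi$ along $C$ is an orientation-preserving isomorphism between the line bundles $N^-\otimes N^+$. It is therefore homotopic to a unitary one, which we write as $\ell_-\otimes\ell_+$. The model \eqref{eq:model} is invariant under the torus $T^2$ that rotates $N^-$ and $N^+$ separately. The $T^2$-equivariant symplectic neighborhood theorem gives a symplectomorphism $\Theta$ near $C$ that extends $\psi|_C$ and has normal derivative $\ell_-\oplus\ell_+$.

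This $\Theta$ commutes with $T^2$ and preserves its momentum map $(|z_-|^2,|z_+|^2)$. In local trivializations it thus has the form
\[
(x,z_-,z_+)\longmapsto(x',A_-z_-,A_+z_+),\qquad |A_\pm|=1.
\]
By Whitney's theorem on even functions \cite{Wh43}, $x'$ and $A_\pm$ are smooth functions of $(x,|z_-|^2,|z_+|^2)$. On level $\lambda$ we have $|z_-|=|z_+|=|y|$. Hence $\Theta$ is smooth on $\widehat P_\lambda$, where it agrees with $\widehat\psi$ over $C$. It is also smooth on $M_\lambda$, where its normal derivative is $\ell_-\otimes\ell_+$.

\smallskip
\emph{Step 2: the level $\lambda$.}
The symplectomorphisms $\Theta_\lambda$ and $\psi$ agree on $F^1$, and their normal derivatives are homotopic. (At isolated points this holds because $\operatorname{Sp}(4,\R)$ is connected.) By Lemma~\ref{lem:tubular}, after a Hamiltonian isotopy that fixes $F^1$, we may assume that $\psi=\Theta_\lambda$ near $F^1$. Carry $\widehat\psi$ along by parallel transport, which does not change it over $F^1$.

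Near $F^1$, the maps $\widehat\psi$ and $\Theta$ now differ by an $S^1$-valued function. This function lifts to $\R$: near a surface because it is trivial on the surface, and near an isolated point because a punctured four-ball is simply connected. Cutting off the lift, we change $\widehat\psi$ by a gauge transformation into an equivariant diffeomorphism
\[
G\colon P^1_\lambda\smallsetminus F^1\to P^2_\lambda\smallsetminus F^2
\]
that covers $\psi$ and equals $\Theta$ near $F^1$.

\smallskip
\emph{Step 3: nearby levels.}
Choose invariant metrics for which $\Theta$ is an isometry near $F^1$. Extend $G$ by $\Theta$ on a small neighborhood of $F^1$, and elsewhere by requiring it to intertwine the flows of $\nabla\mu_i/|\nabla\mu_i|^2$. These fields are bounded away from the fixed points, and $\Theta$ intertwines them. So, over a small interval around $\lambda$, the two prescriptions are compatible and define an equivariant diffeomorphism $G$ with $\mu_2\circ G=\mu_1$.

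The form $\sigma=G^*\omega^2-\omega^1$ is closed and basic. It vanishes near $F^1$, and it pulls back to zero on $P^1_\lambda\smallsetminus F^1$ because $\psi$ is symplectic. After shrinking the interval, integration of $\sigma$ along the flow lines, starting from level $\lambda$, gives a basic primitive $\beta$. It vanishes on the flow lines that stay close to $F^1$, so it extends by zero near $F^1$. It also vanishes at every point of $P^1_\lambda$. By Lemma~\ref{lem:moser}(a), the forms $\omega^1+s\sigma$ are non-degenerate along $P^1_\lambda$, hence over a neighborhood of $\lambda$. Take $g=G\circ\Psi$, with $\Psi$ from Lemma~\ref{lem:moser}(b).
\end{proof}

\section{Proof of the extension theorem}\label{sec:extend}

Let $M^1$, $M^2$, $t_0$, $\lambda$ and $f$ be as in Theorem~\ref{thm:extend}. Identifying the reduced spaces over $[t_0,\lambda)$, we regard $\varphi=f_{t_0}$ as a diffeomorphism $M^1_t\to M^2_t$ for every $t$ in this interval. It intertwines the Euler classes and the classes $[\omega^i_{t_0}]$. By Lemma~\ref{lem:collapse}(b),
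\begin{equation}\label{eq:classes}
\varphi\text{ intertwines the classes }e,\quad[\omega_t]\quad\text{and}\quad w:=c^*[\omega_\lambda].
\end{equation}
In particular, it preserves orientations.

\begin{proposition}\label{prop:realize}
For every $\tau\in(t_0,\lambda]$ there is an isomorphism $g$ over a neighborhood of $\tau$ such that $g_t$ is homologous to $\varphi$ for all $t<\tau$ close to $\tau$.
\end{proposition}

\begin{proof}
If $\tau<\lambda$, then $\varphi$ is homologous to a symplectomorphism $M^1_\tau\to M^2_\tau$, by \eqref{eq:classes} and Theorem~\ref{thm:rational}(a). Proposition~\ref{prop:germ} turns this into the required $g$. It remains to treat $\tau=\lambda$.

\medskip
\noindent\textbf{Case I: $\lambda$ is maximal.}
By the equivariant symplectic neighborhood theorem, a symplectomorphism $F^1\to F^2$ that is covered by an isomorphism of the complex normal bundles extends to an isomorphism $g$ over a neighborhood of $\lambda$.

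Suppose that $\dim F^i=4$. Then $c$ is a diffeomorphism, and it identifies $e$ with the Chern class of $N$, up to a universal sign. By \eqref{eq:classes} and Theorem~\ref{thm:rational}(a), the map $c\circ\varphi\circ c^{-1}$ is homologous to a symplectomorphism $F^1\to F^2$, which then intertwines these Chern classes. It extends to an isomorphism $g$, and $g_t$ is homologous to $\varphi$ by Lemma~\ref{lem:collapse}(c).

Suppose that $\dim F^i<4$. Then $H^2(M^i_t;\R)$ is spanned by $e$ and $w$, because $M^i_t=\PP(N)$ has base a point or a surface and $e$ is non-zero on a line in the fiber. Every isomorphism intertwines these two classes. So any $g$ will do, and we only have to find one. This is immediate if the $F^i$ are points. If they are surfaces, they are spheres, since $M^i_t$ is simply connected. In that case $w$ is the area of $F^i$ times a primitive integral class, and $\int e\cup e=-\deg N$. By \eqref{eq:classes}, the spheres have equal areas and their normal bundles have equal degrees. Hence $g$ exists.

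\medskip
\noindent\textbf{Case II: $\lambda$ is non-extremal.}
Fix $t$ so close to $\lambda$ that the $E_p$ are exceptional spheres in both reduced spaces. We are free to replace $\varphi$ by a homologous map. By Theorem~\ref{thm:rational}(a), assume that $\varphi\colon M^1_t\to M^2_t$ is a symplectomorphism.

\smallskip
\emph{Matching the collapsing spheres.}
Let $p\in\Ftwo^1$ and $q\in\Ftwo^2$, and put $A=[\varphi(E_p)]$ and $B=[E_q]$. By \eqref{eq:classes}, the class $w$ vanishes on both $A$ and $B$. Since $w$ has positive square and $b^+=1$, the intersection form is negative definite on the kernel of $w$. As $A\cdot A=B\cdot B=-1$, the Cauchy--Schwarz inequality shows that the integer $A\cdot B$ is zero unless $A=\pm B$. Both classes have positive $\omega^2_t$-area, so
\[
A=B\qquad\text{or}\qquad A\cdot B=0 .
\]
By Lemma~\ref{lem:spheres}, we may assume that each $\varphi(E_p)$ is either one of the $E_q$ or disjoint from all of them. In the second case, $c$ maps it to an embedded sphere in $M^2_\lambda$ of self-intersection $-1$ and of area $w(A)=0$. This contradicts Lemma~\ref{lem:area}. The two families of spheres have the same cardinality, by the $*$-small fixed point data. So $\varphi$ maps the one onto the other.

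\smallskip
\emph{Blowing down.}
The restrictions $E_p\to E_q$ of $\varphi$ preserve the orientations of the spheres and of their normal bundles. The group $\Diff^+(S^2)$ is connected. So is the group of orientation-preserving automorphisms of an oriented plane bundle over $S^2$, since $H^1(S^2;\Z)=0$. By the uniqueness of smooth tubular neighborhoods, we can isotope $\varphi$ to be the identity near each $E_p$, in the coordinates $[u,z_+]$. Then $\varphi$ descends to a diffeomorphism
\[
\bar\varphi\colon M^1_\lambda\to M^2_\lambda,\qquad\bar\varphi\circ c=c\circ\varphi .
\]
As $c^*$ is injective, $\bar\varphi$ intertwines the classes $[\omega_\lambda]$. It intertwines the classes $e^-$, since $\varphi$ intertwines the Euler classes. By the hypothesis on $\Dsph$, it also matches the classes of the fixed spheres.

\smallskip
\emph{Matching the fixed points.}
By Theorem~\ref{thm:rational}(a), $\bar\varphi$ is homologous to a symplectomorphism $\psi$. By Lemma~\ref{lem:spheres}, we may assume that $\psi$ maps the fixed spheres onto the fixed spheres. The complement of these spheres is connected, so its compactly supported Hamiltonian diffeomorphisms act transitively on ordered tuples of distinct points. We may therefore assume that $\psi=\bar\varphi$ on $\Ftwo^1$, and that $\psi$ matches the isolated fixed points of index $1$, whose numbers agree.

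Let $g$ be the isomorphism that Proposition~\ref{prop:germ} associates with $\psi$, and increase $t$ if necessary. By Lemma~\ref{lem:collapse}(c), $g_t^*$ and $\varphi^*$ agree on $c^*H^2(M^2_\lambda)$. They also agree on the Poincar\'e duals of the $E_q$, because both maps preserve orientations and send $[E_p]$ to $[E_{\psi(p)}]$. Together these classes span $H^2(M^2_t)$. So $g_t$ is homologous to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
The interval $(a,b)$ and the intervals provided by Proposition~\ref{prop:realize} form an open cover of $[t_0,\lambda]$. By compactness, there are
\[
t_0<t_1<\dots<t_m<t_{m+1}=\lambda
\]
and isomorphisms $g^0=f,g^1,\dots,g^m$ from this collection such that $g^j$ is defined over a neighborhood of $[t_j,t_{j+1}]$. We may take $t_1,\dots,t_m$ in the dense set of Setting~\ref{set:intro} for $M^1$. The map that an isomorphism induces on cohomology is constant along an interval of regular values. Hence, at level $t_j$, both $g^{j-1}$ and $g^j$ induce maps homologous to $\varphi$. Apply Proposition~\ref{prop:piece} at $t_1,\dots,t_m$, over small disjoint intervals contained in $(t_0,\lambda)$. The result is an isomorphism over $(a,\lambda+\delta)$, for some $\delta>0$, that equals $f$ over $(a,t_0]$.
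\end{proof}

\end{document}
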